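\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Capillarity threshold for the Busenberg--Travis limit]{A sharp capillarity
threshold for the fluid relaxation limit to the Busenberg--Travis system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two viscous fluids with a common pressure and different friction coefficients
relax formally to the Busenberg--Travis cross-diffusion system. We determine, in
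one space dimension, when this limit is correct. Let inertia and viscosity be of
size $\eps$ and the Korteweg term of size $\kappa$. All limits of smooth solutions
obeying local energy and entropy bounds solve the Busenberg--Travis system if and
only if $\kappa/\eps^2\to\infty$. Above the threshold, this gives global
convergence for large data of bounded energy. At and below it, traveling waves
produce a nonzero defect in Darcy's law. If capillarity is absent or very weak,
every smooth positive initial datum has strong approximations for which the fluids
remain locked together. The limit is then a different cross-diffusion system, whose
mobility is a harmonic mean. Both counterexamples are valid in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the derivation from fluid dynamics of the Busenberg--Travis
system \cite{BuTr83}
\begin{equation}\label{1.BT}
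  \pa_t\rho_i=\pa_x(k_i\rho_i\pa_xp),\qquad p=\rho_1+\rho_2,\quad i=1,2.
\end{equation}
The two densities $\rho_i$ move down the gradient of the same pressure $p$ with
different mobilities $k_1>k_2>0$. We show that the formal high-friction limit
leading to \eqref{1.BT} can be false, and we find the amount of capillarity that
makes it true.

\subsection{Motivation and model setting}

Set $\sigma_i=1/k_i$ and consider the Navier--Stokes--Korteweg equations
\begin{align}
  &\pa_t\rho_i+\pa_x(\rho_iu_i)=0,\qquad i=1,2,\label{1.mass}\\
  &\eps\pa_t(\rho_iu_i)+\eps\pa_x(\rho_iu_i^2)
  =\kappa\rho_i\pa_x\bigg(\frac{\pa_x^2\sqrt{\rho_i}}{\sqrt{\rho_i}}\bigg)
  +\eps\pa_x(\rho_i\pa_xu_i)-\sigma_i\rho_iu_i-\rho_i\pa_xp.\label{1.mom}
\end{align}
Throughout, $\eps\to0$ along a sequence and $0\le\kappa=\kappa(\eps)\to0$. With
$\ell_i=\pa_x\log\rho_i$, the Korteweg term equals
$\frac\kappa2\pa_x(\rho_i\pa_x\ell_i)$, and the energy on $\T=\R/\Z$ is
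\begin{equation}\label{1.E}
  E=\int_\T\bigg(\frac{p^2}2+\sum_{i=1}^2\Big(\frac\eps2\rho_iu_i^2
  +\frac\kappa4\rho_i\ell_i^2\Big)\bigg)dx.
\end{equation}
Formally, the momenta $\rho_iu_i$ converge to fluxes $J_i$ given by Darcy's law,
\begin{equation}\label{1.Darcy}
  J_i=-k_i\rho_i\pa_xp,
\end{equation}
and \eqref{1.mass} turns into \eqref{1.BT}.

This approximation is due to Carrillo, Chen, Du, and J\"ungel \cite{CCDJ25}. They
take $\kappa=\eps$, work in up to three dimensions, and add two drag forces in order
to construct weak solutions. Since $\rho_i$ and $\pa_xp$ converge only weakly, their
limit equation contains the \emph{defect} $J_i+k_i\rho_i\pa_xp$. They remove it for
$k_1=k_2$ and leave the case $k_1\ne k_2$ open. Their Korteweg term serves to
produce gradient estimates.

Two questions arise. Can the defect really be nonzero? And is capillarity a technical
device, or does the limit depend on it? We prove that the defect can be nonzero and
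that the ratio $\kappa/\eps^2$ decides whether this is possible. We work with smooth
solutions and therefore omit the additional drag forces.

\subsection{Key ideas}

The threshold has a simple heuristic explanation. In \eqref{1.BT}, the fraction
$\rho_1/p$ obeys a nonlinear hyperbolic equation. For $k_1\ne k_2$, the viscosity in
\eqref{1.mom} acts on this variable as a \emph{dispersive} term $\eps\pa_x^3$, while
capillarity acts as a dissipative term $\kappa\pa_x^4$. Dispersion supports waves of
length $\sqrt\eps$, which capillarity damps at the rate $\kappa/\eps^2$.

For $\kappa\gg\eps^2$ we use compensated compactness. Dispersion adds terms of the
type $\eps(\pa_x\rho_i)^2\pa_xu_j$ to the balance law of a general entropy, and the
available estimates do not control them near the threshold. We therefore use only the
Boltzmann entropy, for which they are absent. One entropy suffices if the Young measure
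of $\pa_xp$ is supported on a half-line. We obtain this sign property from the
parabolic character of the equation for $p$, by means of a quasiconvexity inequality
of Aleksandrov--Bakel'man--Pucci type (Lemma \ref{lem.abp}).

For $\kappa=O(\eps^2)$ we construct exact traveling waves with wavelength of order
$\sqrt\eps$. Their speed corresponds to a mobility strictly between the harmonic and
arithmetic means of $k_1$ and $k_2$. The defect is comparable to the squared amplitude,
which varies on the macroscopic scale.

For very small $\kappa$ there is a second mechanism. If one fluid slides past the other
at a sharp jump of the composition, then either the pressure changes or the fluids
deform against viscosity. The energetic cost is \emph{linear} in the sliding distance,
as in static friction. A dense array of thin layers, of vanishing total volume,
therefore locks the fluids together.

\subsection{State of the art}

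Segregated solutions to \eqref{1.BT} were constructed in \cite{BGHP85}, local classical
solutions in \cite{DHJ23}, and measure-valued solutions in \cite{HoJu25}. Elbar
\cite{Elb26} proved the global existence of weak solutions in one dimension for bounded
data. His theorem, the closest to our Theorem \ref{thm.above}, applies to uniformly
bounded approximations that respect an infinite family of entropies, such as the
artificial viscosity approximation. Neither property is available here. For equal
mobilities and different drifts, Skrzeczkowski \cite{Skr26} had applied compensated
compactness with only three balance laws. See \cite{Par26} for one-sided estimates and an
account of recent multidimensional progress on that model, and \cite{CJSY26,ElPa26} for
the nonuniqueness of its weak solutions. The limits in our counterexamples are of a
different kind: they are not weak solutions of the expected system at all.

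High-friction limits have been justified by relative entropy \cite{LaTz13,HJT19} and by
compactness \cite{ACLS21}. Viscous two-fluid models with a common pressure were analyzed
in \cite{BDGG10} with capillarity and in \cite{BHL12} without it. For scalar equations,
the competition of dissipation and dispersion is classical. Schonbek \cite{Sch82} proved
convergence when dissipation dominates, Lax and Levermore \cite{LaLe83} described the
purely dispersive limit, and Perthame and Ryzhik \cite{PeRy07} studied traveling waves
in an intermediate regime. We know of no earlier example of a nonzero defect for
\eqref{1.mass}--\eqref{1.mom}. The sources of our tools are indicated where they are used.

\subsection{Main results}

The following definition is a local form of the energy and entropy bounds.

\begin{definition}
A family $(\rho^\eps,u^\eps)$ of smooth solutions to \eqref{1.mass}--\eqref{1.mom} with
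positive densities on an open set $\Omega\subset\R^2$ of space-time is {\em admissible} if
\begin{equation}\label{1.adm}
  p^4+(\pa_xp)^2+\sum_{i=1}^2\rho_i\big(u_i^2+\eps(\pa_xu_i)^2
  +\kappa(\pa_x\ell_i)^2+\kappa\ell_i^4\big),
\end{equation}
evaluated at $(\rho^\eps,u^\eps)$, is bounded in $L^1_{\rm loc}(\Omega)$.
\end{definition}

\begin{theorem}[Above the threshold]\label{thm.above}
Let $\kappa/\eps^2\to\infty$. Every admissible family has a subsequence such that
$$
  \rho_i^\eps\rightharpoonup\rho_i\ \mbox{in }L^4_{\rm loc}(\Omega),\quad
  p^\eps\to p\ \mbox{in }L^2_{\rm loc}(\Omega),\quad
  \rho_i^\eps u_i^\eps\rightharpoonup-k_i\rho_i\pa_xp\ \mbox{in }L^{8/5}_{\rm loc}(\Omega).
$$
In particular, $(\rho_1,\rho_2)$ solves \eqref{1.BT} in the sense of distributions.
Moreover, $\rho_i^\eps\to\rho_i$ locally in measure on the set $\{\pa_xp\ne0\}$.
\end{theorem}

For $0\le\kappa<\eps/2$, smooth data on $\T$ with positive densities generate a unique
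global smooth solution (Lemma \ref{lem.ex}). This leads to an unconditional statement.

\begin{corollary}[Cauchy problem]\label{cor.cauchy}
Let $\kappa/\eps^2\to\infty$ and $\kappa<\eps/2$. Consider smooth initial data on $\T$ with
positive densities and uniformly bounded energy \eqref{1.E}, such that
$\rho_i^\eps(0)\rightharpoonup\rho_i^0$ in $L^2(\T)$. Then the solutions are admissible for
$t>0$. A subsequence of $(\rho^\eps)$ converges weakly* in $L^\infty(0,\infty;L^2(\T))$ to a
global weak solution to \eqref{1.BT} with initial datum $\rho^0$.
\end{corollary}

The condition on $\kappa$ in Theorem \ref{thm.above} is also necessary.

\begin{theorem}[At and below the threshold]\label{thm.below}
Let $\kappa\le\Lambda\eps^2$ for some $\Lambda<\infty$. There exist a strip
$\Omega\subset\R^2$, a constant $C$, and, for small $\eps$, traveling-wave solutions to
\eqref{1.mass}--\eqref{1.mom} in $\Omega$ with the following properties. They satisfy
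$C^{-1}\le\rho_i^\eps\le C$, the quantity \eqref{1.adm} is bounded pointwise by $C$, and no
weak limit point of $(\rho^\eps)$ solves \eqref{1.BT}. Even the sum of the two equations in
\eqref{1.BT} fails.
\end{theorem}

Our last result shows that, for weak capillarity, the limit can fail for the Cauchy
problem although all densities converge strongly to smooth functions.

\begin{theorem}[Locking]\label{thm.lock}
Let $0\le\kappa\le\eps^{11}$ and let $\rho_1^0,\rho_2^0\in C^\infty(\T)$ be positive. There
exist $T>0$ and smooth initial data such that $\log\rho_i^\eps(0)$ and $u_i^\eps(0)$ are
uniformly bounded,
$$
  p^\eps(0)=p^0:=\rho_1^0+\rho_2^0,\quad
  \rho_i^\eps(0)\to\rho_i^0\ \mbox{in }L^q(\T)\mbox{ for all }q<\infty,\quad
  E(0)\to\frac12\int_\T(p^0)^2dx,
$$
and $\rho^\eps$ converges in $C^0([0,T];L^2(\T))$ to the smooth solution of
\begin{equation}\label{1.lock}
  \pa_t\rho_i=\pa_x\big(k(\rho)\rho_i\pa_xp\big),\qquad
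  k(\rho)=\frac{\rho_1+\rho_2}{\rho_1/k_1+\rho_2/k_2},\qquad\rho_i(0)=\rho_i^0.
\end{equation}
This limit does not solve \eqref{1.BT} unless $p^0$ is constant.
\end{theorem}

\begin{remark}[Scope]\rm
One-dimensional solutions are planar solutions of the multidimensional equations, so
Theorems \ref{thm.below} and \ref{thm.lock} give counterexamples in every dimension.
Theorem \ref{thm.above} is proved in one dimension only. It includes $\kappa=\eps$, but
not the weak solutions with drag constructed in \cite{CCDJ25}. The threshold $\eps^2$ is
shown to be sharp for the local statement. For the Cauchy problem we prove failure only
for $\kappa\le\eps^{11}$, an exponent that we have not optimized. The data in Theorem
\ref{thm.lock} depend on $\eps$, and $\eps\int_\T\rho_i\ell_i^2dx$ is unbounded for them.
We do not know whether a defect can develop from fixed smooth data.
\qed\end{remark}

Section \ref{sec.ex} contains the balance laws, the existence of smooth solutions, and the
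proof of Corollary \ref{cor.cauchy}. Theorems \ref{thm.above}, \ref{thm.below}, and
\ref{thm.lock} are proved in Sections \ref{sec.above}, \ref{sec.below}, and
\ref{sec.lock}. We usually drop the index $\eps$. Notation introduced in one of the last
three sections is local to it.

\section{Balance laws and smooth solutions}\label{sec.ex}

\subsection{Energy and entropy}

Let $D_i=\pa_t+u_i\pa_x$. Equation \eqref{1.mass} gives
\begin{equation}\label{2.ell}
  D_i\log\rho_i=-\pa_xu_i,\qquad\rho_iD_i\ell_i=-\pa_x(\rho_i\pa_xu_i).
\end{equation}
On $\T$, we multiply \eqref{1.mom} by $u_i$ and use \eqref{2.ell} to find that
\begin{equation}\label{2.E}
  \frac{dE}{dt}+\sum_{i=1}^2\int_\T\rho_i\big(\sigma_iu_i^2+\eps(\pa_xu_i)^2\big)dx=0.
\end{equation}
The next identity is a local version of the entropy estimate in \cite{CCDJ25}, written in
the form of Bresch and Desjardins \cite{BrDe03}. Let
$h(\rho)=\sum_i\sigma_i\rho_i(\log\rho_i-1)$.

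\begin{lemma}[Entropy balance]\label{lem.ent}
Smooth solutions with positive densities satisfy
\begin{equation}\label{2.H}
  \pa_t\eta+\pa_xq=-(\pa_xp)^2+\sum_{i=1}^2\rho_i
  \Big(\eps(\pa_xu_i)^2-\frac\kappa2(\pa_x\ell_i)^2\Big),
\end{equation}
where $\eta=h(\rho)+\eps\sum_i\rho_i(u_i\ell_i+\frac12\ell_i^2)$ and
$$
  q=\sum_{i=1}^2\Big(\sigma_i\rho_iu_i\log\rho_i+\eps\pa_x(\rho_iu_i^2)
  -\eps\rho_iu_i\pa_xu_i+\frac\eps2\rho_iu_i\ell_i^2
  -\frac\kappa2\rho_i\ell_i\pa_x\ell_i\Big).
$$
\end{lemma}

\begin{proof}
By \eqref{1.mom} and \eqref{2.ell},
\begin{align*}
  \rho_iD_i\Big(\sigma_i(\log\rho_i-1)+\eps u_i\ell_i+\frac\eps2\ell_i^2\Big)
  &=-\sigma_i\pa_x(\rho_iu_i)-\pa_x\rho_i\,\pa_xp\\
  &\phantom{xx}-\eps u_i\pa_x(\rho_i\pa_xu_i)+\frac\kappa2\ell_i\pa_x(\rho_i\pa_x\ell_i).
\end{align*}
Now use $\rho_iD_if=\pa_t(\rho_if)+\pa_x(\rho_iu_if)$ and
$\rho_iu_i^2\ell_i=\pa_x(\rho_iu_i^2)-2\rho_iu_i\pa_xu_i$, and sum over $i$.
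\end{proof}

Adding \eqref{2.E} and the integral of \eqref{2.H}, we see that the functional
$$
  G=\int_\T\bigg(h(\rho)+\frac{p^2}2+\sum_{i=1}^2\Big(\frac\eps2\rho_i(u_i+\ell_i)^2
  +\frac\kappa4\rho_i\ell_i^2\Big)\bigg)dx\ge-\sigma_1-\sigma_2
$$
satisfies
\begin{equation}\label{2.G}
  \frac{dG}{dt}+\int_\T\bigg((\pa_xp)^2+\sum_{i=1}^2\rho_i
  \Big(\sigma_iu_i^2+\frac\kappa2(\pa_x\ell_i)^2\Big)\bigg)dx=0.
\end{equation}

\subsection{Global smooth solutions}

We apply the maximum principle to effective velocities, following \cite{Has18,BuHa22}.

\begin{lemma}[Existence]\label{lem.ex}
Let $0\le\kappa<\eps/2$. For smooth data on $\T$ with positive densities,
\eqref{1.mass}--\eqref{1.mom} has a unique global smooth solution with positive densities.
\end{lemma}

\begin{proof}
Let $0\le\lambda_-<\lambda_+\le1$ be the roots of $\lambda(1-\lambda)=\kappa/(2\eps)$ and set
$v_i^\pm=u_i+\lambda_\pm\ell_i$. Then
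$\pa_t\rho_i+\pa_x(\rho_iv_i^-)=\lambda_-\pa_x^2\rho_i$ and
\begin{equation}\label{2.v}
  D_iv_i^\pm=\lambda_\mp(\pa_x^2v_i^\pm+\ell_i\pa_xv_i^\pm)
  -\eps^{-1}(\sigma_iu_i+\rho_1\ell_1+\rho_2\ell_2).
\end{equation}
The system for $(\log\rho_i,v_i^-)$ is semilinear parabolic if $\kappa>0$, and has the usual
transport--parabolic form of the compressible Navier--Stokes equations if $\kappa=0$. In
both cases there is a unique local smooth solution, which persists as long as these
unknowns stay bounded in $C^1(\T)$.

By \eqref{2.E} and \eqref{2.G}, $\sqrt{\rho_i}$ is bounded in $H^1(\T)$, so $\rho_i$ is
bounded above. As $u_i$ and $\ell_i$ are linear combinations of $v_i^\pm$, the maximum
principle for \eqref{2.v} and Gronwall's lemma bound $u_i$ and $\ell_i$ on finite time
intervals. Conservation of mass then bounds $\log\rho_i$. Finally, $v_i^-$ solves a heat
equation with diffusivity $\lambda_+>0$, bounded drift, and bounded source. Hence
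$\pa_xv_i^-$ is bounded too.
\end{proof}

\subsection{Proof of Corollary \ref{cor.cauchy}}

Integration by parts gives
$\int\rho_i\ell_i^4dx=-3\int\rho_i\ell_i^2\pa_x\ell_idx$, and hence
$\int\rho_i\ell_i^4dx\le9\int\rho_i(\pa_x\ell_i)^2dx$. The energy and the masses are uniformly
bounded, and we may assume that $\kappa\ge\eps^2$. Therefore,
$$
  G\le C+\eps\sum_{i=1}^2\int_\T\rho_i\ell_i^2dx,\qquad
  \bigg(\eps\int_\T\rho_i\ell_i^2dx\bigg)^2\le C\kappa\int_\T\rho_i(\pa_x\ell_i)^2dx.
$$
By \eqref{2.G}, $dG/dt\le-C^{-1}(G-C)_+^2$. Thus $G(t)\le C(1+1/t)$, regardless of $G(0)$.
Admissibility for $t>0$ follows from \eqref{2.E}, \eqref{2.G}, and
$\int p^4dx\le C\|p\|_{H^1}^2\|p\|_{L^2}^2$. Moreover, \eqref{2.E} bounds $\rho_i$ in
$L^\infty(0,\infty;L^2(\T))$ and $\rho_iu_i$ in $L^2(0,\infty;L^{4/3}(\T))$. So we can pass to the
limit in the weak form of \eqref{1.mass}, including the initial condition, and Theorem
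\ref{thm.above} identifies the flux.\qed

\section{Proof of Theorem \ref{thm.above}: Darcy's law above the threshold}\label{sec.above}

It suffices to work in an open square $O$ of side less than one with
$\overline O\subset\Omega$. We regard $O$ as a subset of $\T^2$ and write $z=(t,x)$. Norms are
taken over $O$ or a slightly larger square, and $o(1)$ denotes a term tending to zero in
$L^1$. By admissibility, $\rho_i$ is bounded in $L^4$ and $\rho_iu_i$ in $L^{8/5}$. The
Aubin--Lions lemma shows that a subsequence of $(p^\eps)$ converges strongly in $L^2$.

\subsection{Mollification}

Since $\eps^2\ll\kappa\ll1$, we can choose $\delta=\delta(\eps)$ such that
\begin{equation}\label{3.delta}
  \sqrt\eps+\sqrt\kappa\ll\delta\ll\kappa^{1/4}.
\end{equation}
Let $[f]$ be the space-time mollification of $f$ at scale $\delta$. We set $g=[\pa_xp]$, which
is bounded in $L^2$, and $n(\rho)=\sum_i\rho_i\log\rho_i$.

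\begin{lemma}\label{lem.moll}
We have
\begin{align*}
  &[\rho_i]=\rho_i+o(1), &&[\rho_iu_i]=-k_i\rho_ig+o(1),\\
  &[\eta]=h(\rho)+o(1), &&[q]=-n(\rho)g+o(1).
\end{align*}
\end{lemma}

\begin{proof}
Admissibility gives $\|\pa_x\rho_i\|_{L^1}\le C\kappa^{-1/4}$. We compare $\rho_i$ with its
spatial mollification at scale $r=(\delta\kappa^{1/4})^{1/2}$ and use \eqref{1.mass} to obtain
$$
  \sup_{|y|\le\delta}\|\rho_i(\cdot+y)-\rho_i\|_{L^1}\le C(r\kappa^{-1/4}+\delta/r)\to0,
$$
where $y\in\R^2$. If $B$ is continuous and $|B(\rho)|\le C(1+|\rho|^{3/2})$, then $B(\rho)$ is
bounded in $L^{8/3}$, and its increments over $|y|\le\delta$ tend to zero in $L^2$. Hence
\begin{equation}\label{3.comm}
  [B(\rho)f]=B(\rho)[f]+o(1)\quad\mbox{whenever $f$ is bounded in }L^2.
\end{equation}

Mollifying \eqref{1.mom} gives
$$
  \sigma_i[\rho_iu_i]+[\rho_i\pa_xp]
  =\pa_x\Big[\eps\rho_i\pa_xu_i+\frac\kappa2\rho_i\pa_x\ell_i-\eps\rho_iu_i^2\Big]
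  -\eps\pa_t[\rho_iu_i].
$$
The $L^1$ norm of the right-hand side is at most $C(\sqrt\eps+\sqrt\kappa)/\delta\to0$. With
\eqref{3.comm}, this proves the first line of the lemma. It also shows that
$\sqrt{\rho_i}\,e_i=o(1)$, where $e_i=\sigma_i[\sqrt{\rho_i}u_i]+\sqrt{\rho_i}g$ is bounded in
$L^{8/5}$. It follows that $\sqrt{\rho_i}\log\rho_i\,e_i=o(1)$. Indeed, this is clear on
$\{1/K\le\rho_i\le K\}$, and on the complement $\sqrt{\rho_i}\log\rho_i$ tends to zero in
$L^{8/3}$ as $K\to\infty$, uniformly in $\eps$. By \eqref{3.comm} again,
$$
  \sigma_i[\rho_iu_i\log\rho_i]=-\rho_i\log\rho_i\,g+o(1).
$$
The $L^1$ norms of the four remaining terms in $[q]$ are of order $\eps/\delta$, $\sqrt\eps$,
$\eps/\sqrt\kappa$, and $\kappa^{1/4}$, by H\"older's inequality. Similarly,
$\|\eta-h(\rho)\|_{L^1}\le C\eps/\sqrt\kappa\to0$.
\end{proof}

\subsection{Two lemmas on quasiconvexity}

Our fluxes are not bounded in $L^2$, and the errors are small only in $L^1$. We handle both
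difficulties by the truncation and projection argument of Fonseca and M\"uller
\cite{FoMu99}; compare the div--curl lemma in \cite{CDM11}.

\begin{lemma}\label{lem.jensen}
Let $\PP$ be a linear operator, bounded on $L^s(\T^2;\R^N)$ for all $1<s<\infty$. Let
$F^\eps\rightharpoonup\bar F$ in $L^r(O;\R^N)$, $r>1$, generate a Young measure $(\mu_z)$ whose
second moment is finite for a.e.\ $z$. Assume that
\begin{equation}\label{3.P}
  (I-\PP)\big(\varphi(F^\eps-\bar F)\big)\to0\quad\mbox{in measure for all }
  \varphi\in C_0^\infty(O).
\end{equation}
Let $f$ satisfy $|f(A)-f(B)|\le C(|A|+|B|)|A-B|$ and $\int_{\T^2}f(A+\PP W)dz\ge f(A)$ for all
$A\in\R^N$ and all smooth $W$. Then $\int fd\mu_z\ge f(\bar F(z))$ for a.e.\ $z\in O$.
\end{lemma}

\begin{proof}
Fix $1<s<\min\{r,2\}$. The convergence \eqref{3.P} holds in $L^s$. By H\"older's inequality and
density, it extends to $\varphi=1_S$ for every measurable $S\subset O$. Take a set $S$ on which
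the second moments of $\mu_z$ are bounded, and put $H^\eps=1_S(F^\eps-\bar F)$.

Let $T_m$ be the projection of $\R^N$ onto the ball of radius $m$. The limit of
$\|T_nH^\eps-T_mH^\eps\|_{L^2}^2$ as $\eps\to0$ is given by the Young measure, and it tends to
zero as $m\to\infty$, uniformly in $n\ge m$. If $n(\eps)\to\infty$ slowly enough,
$W^\eps=T_{n(\eps)}H^\eps$ therefore satisfies
$$
  \lim_{m\to\infty}\limsup_{\eps\to0}\|W^\eps-T_mH^\eps\|_{L^2}=0.
$$
Since $\PP$ is bounded on $L^2$ and $L^4$, both $|W^\eps|^2$ and $|(I-\PP)W^\eps|^2$ are
equi-integrable. Moreover, $W^\eps-H^\eps\to0$ in $L^s$. Thus $(I-\PP)W^\eps\to0$ in $L^s$, and
hence in $L^2$. The hypothesis on $f$ extends to $W\in L^2$, so
$$
  0\le\lim_{\eps\to0}\int_{\T^2}\big(f(A+W^\eps)-f(A)\big)dz
  =\int_S\bigg(\int f(A+B-\bar F(z))d\mu_z(B)-f(A)\bigg)dz.
$$
As $S$ is arbitrary, for a.e.\ $z$ the last integrand is nonnegative for all rational $A$, and
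by continuity for all $A$. Choose $A=\bar F(z)$.
\end{proof}

The next lemma is a parabolic analog of \v{S}ver\'ak's quasiconvex functions \cite{Sve92}. Its
proof adapts the contact-set argument for the parabolic maximum principle \cite{Tso85}. We
write $a_\pm=\max\{\pm a,0\}$.

\begin{lemma}\label{lem.abp}
Let $f(a,b)$ be one of the functions $ab$, $-ab$, $a_+b_+$, $a_-b_-$. Then
$$
  \int_{\T^2}f(a+\pa_t\psi,b+\pa_x^2\psi)dz\ge f(a,b)\quad
  \mbox{for all }a,b\in\R,\ \psi\in C^\infty(\T^2).
$$
\end{lemma}

\begin{proof}
For $\pm ab$, use $\int\pa_t\psi\,\pa_x^2\psi\,dz=0$. By symmetry, it remains to treat $a_+b_+$
with $a,b>0$. On $\R^2$, define
$$
  w(t,x)=at+\frac b2x^2+\psi(t,x),\qquad M(t,y)=\min_{x\in\R}\big(w(t,x)-xy\big).
$$
The function $M$ is Lipschitz continuous in $t$, and $M(1,y)-M(0,y)=a$. Where $\pa_tM$ exists,
it equals $\pa_tw(t,x)$ at a minimizer $x$, and there $\pa_xw=y$ and $\pa_x^2w\ge0$. The area
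formula for $x\mapsto\pa_xw(t,x)$ yields
$$
  ab=\int_0^1\int_0^b\pa_tM\,dydt
  \le\int_0^1\int_{\{0\le\pa_xw<b\}}(\pa_tw)_+(\pa_x^2w)_+dxdt.
$$
The integrand is periodic in $x$. Since $\pa_xw(t,x+1)=\pa_xw(t,x)+b$, the set
$\{0\le\pa_xw<b\}$ contains exactly one point of each coset $x+\Z$. So the inner integral
equals the integral over $\T$.
\end{proof}

\subsection{Reduction of the Young measure}

Along a subsequence, $(\rho^\eps,g^\eps)$ generates a Young measure. We write $\av{\cdot}$ for the
average with respect to it at a point $z$. From now on, $p$ is the limiting pressure. For
a.e.\ $z$, the measure is supported on the states $\rho=(s,p(z)-s)$, $0\le s\le p(z)$, and
$\av{g^2}<\infty$, $\av g=\pa_xp$. By Lemma \ref{lem.moll}, the weak limit of
$\rho_i^\eps u_i^\eps$ is
\begin{equation}\label{3.J}
  J_i=-k_i\av{\rho_ig}.
\end{equation}
On $\{p=0\}$ we have $J_i=0$ and $\pa_xp=0$ a.e., so we assume that $p(z)>0$. Set
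$m=k_1\rho_1+k_2\rho_2$ and $Q=mg$.

{\em Step 1: $g$ has one sign.} By \eqref{1.mass}, there is a function $\Psi^\eps$ on $O$ with
mean zero such that $\pa_x\Psi^\eps=[p^\eps]$ and
$\pa_t\Psi^\eps=-\sum_i[\rho_i^\eps u_i^\eps]$. Both $\Psi^\eps$ and $\pa_x\Psi^\eps$ converge
strongly in $L^{8/5}$; let $\Psi$ be the limit. We apply Lemma \ref{lem.jensen} to
$$
  F^\eps=(\pa_t\Psi^\eps,\pa_x^2\Psi^\eps)=(Q^\eps,g^\eps)+o(1).
$$
Define $\PP(W_1,W_2)=(\pa_t\psi,\pa_x^2\psi)$, where $\psi$ solves
$\pa_t\psi-\pa_x^2\psi=W_1-W_2-\int(W_1-W_2)dz$ on $\T^2$. This operator is bounded on $L^s$,
$1<s<\infty$, by the Marcinkiewicz multiplier theorem. It fixes $(\pa_t\psi,\pa_x^2\psi)$ for
$\psi=\varphi(\Psi^\eps-\Psi)$, and this pair differs from $\varphi(F^\eps-\bar F)$ by a term
tending to zero in $L^{8/5}$. Thus \eqref{3.P} holds, and Lemma \ref{lem.abp} gives
\begin{equation}\label{3.sign}
  \av{Qg}=\av Q\av g,\qquad\av{Q_\pm g_\pm}\ge\av Q_\pm\av g_\pm.
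\end{equation}
Now $Qg=mg^2=Q_+g_++Q_-g_-$ with $m>0$. If $\av Q\av g=0$, then $g=0$ almost surely, so
$\pa_xp=0$ and \eqref{1.Darcy} holds at $z$. If $\av Q$ and $\av g$ are positive,
\eqref{3.sign} forces $\av{Q_-g_-}=0$, that is, $g\ge0$. If they are negative, then $g\le0$.
In the last two cases,
$$
  \pi(\phi)=\av{\phi(s)Q}/\av Q
$$
defines a probability measure $\pi$ on $[0,p(z)]$.

{\em Step 2: Commutation relations.} Consider the space-time vector fields
$(\rho_i,-k_i\rho_ig)$ and $(h,-ng)$, which are bounded in $L^{5/4}$. By \eqref{1.mass} and Lemmas
\ref{lem.ent} and \ref{lem.moll}, each of them is a field $V^\eps$ for which
$\diver(V^\eps+e^\eps)$ is bounded in $L^1$ for some $e^\eps=o(1)$. Let $\PP$ now be the
orthogonal projection onto divergence-free fields of mean zero. For
$W^\eps=\varphi(V^\eps-\bar V)$,
$$
  (I-\PP)W^\eps=\int_{\T^2}W^\eps dz+\na\Delta^{-1}\diver(W^\eps+\varphi e^\eps)
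  -\na\Delta^{-1}\diver(\varphi e^\eps).
$$
The first term tends to zero. So does the second in $L^1$, because $\na\Delta^{-1}$ is compact
from measures to $L^1$ and the distributional limit is zero. The third tends to zero in
measure, by the weak $L^1$ estimate for singular integrals. We can therefore apply Lemma
\ref{lem.jensen} to pairs of these fields and their sums, with $f=\pm\det$. Taking pairs among
$(p,-Q)$, $(s,-k_1sg)$, and $(h,-ng)$, we obtain
$$
  \av{(s-\av s)Q}=\av{(h-\av h)Q}=0,\qquad\av{(s-\av s)ng}=\av{(h-\av h)k_1sg}.
$$

{\em Step 3: Conclusion.} The first two relations state that $\pi(s)=\av s$ and
$\pi(h)=\av h$. With $a(s)=k_1s/m$ and $b(s)=n/m$, the third becomes
\begin{equation}\label{3.cov}
  \iint\Big((s-s')\big(b(s)-b(s')\big)-\big(h(s)-h(s')\big)\big(a(s)-a(s')\big)\Big)
  d\pi(s)d\pi(s')=0.
\end{equation}
We finish as in Tartar's argument for scalar conservation laws \cite{Tar79}. Direct
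computation shows that
$$
  a'=\frac{k_1k_2p}{m^2},\qquad h'=\sigma_1\log s-\sigma_2\log(p-s),\qquad b'=h'a'.
$$
Hence the integrand in \eqref{3.cov} equals
$$
  \frac12\int_{s'}^s\int_{s'}^s\big(h'(y)-h'(y')\big)\big(a'(y)-a'(y')\big)dydy'.
$$
This is negative for $s\ne s'$, since $h'$ is strictly increasing and $a'$ is strictly
decreasing. Therefore $\pi$ is the Dirac mass at $\av s$. In other words, $s=\av s$ almost
surely on $\{g\ne0\}$, and \eqref{3.J} reduces to \eqref{1.Darcy}.

Finally, $Q=\av mg$ and \eqref{3.sign} imply that $\av{g^2}=\av g^2$. Where $\pa_xp\ne0$, we
thus have $g=\pa_xp$ and $s=\av s$ almost surely. This gives the convergence in measure and
completes the proof.\qed

\section{Proof of Theorem \ref{thm.below}: traveling waves with a defect}\label{sec.below}

\subsection{The profile equations}

Set $c=-\sqrt{k_1k_2}$ and $j_i=-k_i-c$. Since $k_1>k_2$,
\begin{equation}\label{4.j}
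  j_1<0<j_2,\qquad j_1+j_2<0,\qquad\sigma_1j_1+\sigma_2j_2>0.
\end{equation}
We use four parameters, chosen in this order: a small amplitude $\omega_0$, a large length
$L$, a small number $\alpha$, and a large speed $U$. Then we let $\eps\to0$. In this section,
$C$ and the constants in $O(\cdot)$ depend only on $k_1$ and $k_2$. Put
$$
  \tau=U\sqrt\eps,\qquad\beta=\frac{\kappa}{2U^2\eps^2}\le\frac\Lambda{2U^2},\qquad
  s=\frac{x-Uct}{\sqrt\eps}.
$$
We look for solutions of the form $\rho_i=r_i(s)/\alpha$, $u_i=Uv_i(s)$, with $v_i=c+j_i/r_i$.
Then \eqref{1.mass} holds. Let $y_i=\log r_i$ and define $g$ by $\pa_xp=Ug$. In view of
\eqref{2.ell}, equation \eqref{1.mom} is equivalent to
\begin{equation}\label{4.ode}
  j_i(y_i''+\tau v_i')+\sigma_ir_iv_i+r_ig=b_i,\qquad
  b_i=\beta\tau(r_iy_i'')',\qquad(r_1+r_2)'=\alpha\tau g.
\end{equation}
The first equation can be written as
$$
  r_i''=F_i:=\frac{(r_i')^2+\tau j_ir_i'}{r_i}
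  -\frac{r_i}{j_i}\big(\sigma_ir_iv_i+r_ig-b_i\big).
$$
Let $P=r_1+r_2$, $\theta=r_1$, and $\omega=r_1'$, so that $r_2=P-\theta$ and
$r_2'=\alpha\tau g-\omega$. Then \eqref{4.ode} becomes
\begin{equation}\label{4.sys}
  P'=\alpha\tau g,\quad\theta'=\omega,\quad\omega'=F_1,\quad\alpha\tau g'=F_1+F_2,\quad
  \beta\tau\Big(F_i-\frac{(r_i')^2}{r_i}\Big)'=b_i.
\end{equation}
For $\beta>0$, the last equation can be solved for $b_i'$, and \eqref{4.sys} is a smooth
first-order system for $(P,\theta,\omega,g,b_1,b_2)$. For $\beta=0$, we have $b_i=0$ and drop
these two unknowns. We need a solution on the long interval $0\le s\le L/\tau$.

The slow variables $(P,\theta,\omega)$ are controlled by
$$
  \mathcal E=-\sum_{i=1}^2\Big(\frac{j_i}2(y_i')^2+\sigma_i\big(j_iy_i+c(r_i-1)\big)\Big).
$$
If $r_2=2-\theta$ and $r_2'=-\omega$, then $\mathcal E=\frac12a(\theta)\omega^2+V(\theta)$, where
$$
  a(\theta)=-\frac{j_1}{\theta^2}-\frac{j_2}{(2-\theta)^2},\qquad V(1)=V_\theta(1)=0,\qquad
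  V_{\theta\theta}=\frac{\sigma_1j_1}{\theta^2}+\frac{\sigma_2j_2}{(2-\theta)^2}.
$$
By \eqref{4.j}, there is a closed ball $\mathcal N$ around $(P,\theta,\omega)=(2,1,0)$ on which
$\frac12\le r_i\le2$ and the functions $a$, $V_{\theta\theta}$, and $\Gamma=\sum_ir_i^2/j_i$ are
positive.

\subsection{Existence of bounded profiles}

\begin{lemma}\label{lem.wave}
If $L\ge1$ and $\omega_0$, $\alpha L$, $\beta/\alpha$, $\tau$ are sufficiently small, then
\eqref{4.sys} has a solution on $[0,L/\tau]$ with $(P,\theta,\omega)(0)=(2,1,\omega_0)$. It
satisfies $(P,\theta,\omega)\in\mathcal N$, $|g|+|g'|\le C$, $|b_i|\le\alpha\tau$, and
\begin{align}
  &\mathcal E'=-\tau\sum_{i=1}^2\frac{j_i^2}{r_i}(y_i')^2+O(\alpha\tau),\label{4.dE}\\
  &\mathcal E=\tfrac12a(\theta)\omega^2+V(\theta)+O(\alpha L),\qquad P=2+O(\alpha L).\label{4.E}
\end{align}
\end{lemma}

\begin{proof}
With $r_2'$ replaced by $-\omega$ and $b_i$ by $0$, the sum $F_1+F_2$ is affine in $g$ with
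slope $-\Gamma$. Let $g^*(P,\theta,\omega)$ be its zero and set $\gamma=g-g^*$. Consider the box
$$
  \mathcal B=\big\{(P,\theta,\omega)\in\mathcal N,\ |\gamma|\le C_1\alpha\tau,\
  |b_1|\le\alpha\tau,\ |b_2|\le\alpha\tau\big\}.
$$
If $C_1\alpha\tau\le1$, then $g$, $F_i$, and $(g^*)'$ are bounded in $\mathcal B$ independently of
$C_1$. Hence
$$
  \alpha\tau\gamma'=-\Gamma\gamma+O(\alpha\tau),
$$
with a constant independent of $C_1$. We fix $C_1$ so large that the flow points strictly
inward on the faces $|\gamma|=C_1\alpha\tau$. Then $g'=O(1)$ in $\mathcal B$. For $\beta>0$, the
last equation in \eqref{4.sys} gives
$$
  \beta\tau\frac{r_i}{j_i}b_i'=b_i+O(\beta\tau).
$$
If $\beta/\alpha$ is small, \eqref{4.j} shows that the flow points strictly inward on
$|b_1|=\alpha\tau$ and strictly outward on $|b_2|=\alpha\tau$.

We start at $(P,\theta,\omega)=(2,1,\omega_0)$ and $\gamma=b_1=0$. Suppose that the orbit stays in
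$\mathcal B$ up to some $s\le L/\tau$. Then \eqref{4.E} holds, because $P'=O(\alpha\tau)$.
Multiplying the first equation in \eqref{4.ode} by $y_i'$ and using $v_i'=-j_iy_i'/r_i$ gives
\eqref{4.dE}. It follows that $\omega^2+(\theta-1)^2\le C(\omega_0^2+\alpha L)$, so the slow
variables remain in the interior of $\mathcal N$.

This finishes the proof for $\beta=0$. For $\beta>0$, the orbit can leave $\mathcal B$ only
through one of the faces $b_2=\pm\alpha\tau$. The values $b_2(0)\in[-\alpha\tau,\alpha\tau]$ for
which it leaves through the upper, respectively lower, face at some $s<L/\tau$ form two
disjoint nonempty sets. Both are relatively open, by transversality. They cannot cover an
interval, so some orbit stays in $\mathcal B$.
\end{proof}

The lemma provides solutions on the strip $\Omega=\{0<U(x-Uct)<L\}$. The functions $\rho_i$,
$1/\rho_i$, $u_i$, $\pa_xp$, $\sqrt\eps\pa_xu_i$, $\sqrt\eps\ell_i$, and $\eps\pa_x\ell_i$ are
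bounded uniformly in $\eps$. Since $\kappa\le\Lambda\eps^2$, so is the quantity \eqref{1.adm}.

\subsection{The defect}

We regard the profiles as functions of $\xi=\tau s\in(0,L)$ and denote weak* limits in
$L^\infty(0,L)$, along a subsequence, by an overbar. The functions $P$ and $\mathcal E$ are
uniformly Lipschitz continuous in $\xi$ and converge uniformly. Since $d/ds=\tau\,d/d\xi$, the
$s$-derivative of a bounded quantity tends to zero in the sense of distributions.

Set $D=\sigma_1\overline{r_1v_1}+\bar r_1\bar g$. Summing the first equation in \eqref{4.ode} over
$i$, we find in the limit that $\sigma_2\overline{r_2v_2}+\bar r_2\bar g=-D$. So the limiting
densities and fluxes satisfy
\begin{equation}\label{4.defect}
  J_1+k_1\rho_1\pa_xp=\frac{k_1U}\alpha D,\qquad J_2+k_2\rho_2\pa_xp=-\frac{k_2U}\alpha D.
\end{equation}
As $\pa_t\rho_i+\pa_xJ_i=0$ and $k_1\ne k_2$, the theorem follows once we show that $D$ is not
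constant.

We divide the first equation in \eqref{4.ode}, for $i=1$, by $\theta$ and use
$y_1''/\theta=(y_1'/\theta)'+\omega^2/\theta^3$. Passing to the limit gives $\bar g$, and hence
$$
  D=|j_1|\,\bar\theta\,\Big(\overline{\omega^2/\theta^3}
  +\sigma_1\big(\overline{1/\theta}-1/\bar\theta\big)\Big).
$$
In particular,
\begin{equation}\label{4.D}
  C^{-1}\overline{\omega^2}\le D\le C\big(\overline{\omega^2}+\overline{(\theta-1)^2}\big).
\end{equation}
Next, we divide the $i$th equation by $r_i$ and subtract. Since $P''=O(\tau)$, this yields
$a\omega'+\frac12a_\theta\omega^2+V_\theta=O(\alpha L+\tau)$, and consequently
$$
  \big((\theta-1)a\omega\big)'=\Big(a+\frac{\theta-1}2a_\theta\Big)\omega^2
  -(\theta-1)V_\theta+O(\alpha L+\tau).
$$
In the limit, $\overline{(\theta-1)^2}\le C(\overline{\omega^2}+\alpha L)$. Combining this with
\eqref{4.dE}, \eqref{4.E}, and \eqref{4.D}, we obtain
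$$
  \frac{d\bar{\mathcal E}}{d\xi}\le-C^{-1}\bar{\mathcal E}+C\alpha L,\qquad
  C^{-1}\bar{\mathcal E}-C\alpha L\le D\le C|\bar{\mathcal E}|+C\alpha L.
$$
Moreover, $\bar{\mathcal E}\ge-C\alpha L$ and
$\bar{\mathcal E}(0)=\frac12a(1)\omega_0^2+O(\alpha L)$. Thus
$D\ge C^{-1}\omega_0^2-C\alpha L$ a.e.\ near $\xi=0$, while
$D\le C\omega_0^2e^{-L/C}+C\alpha L$ a.e.\ on $(L/2,L)$. If $L$ is large and then $\alpha$ is
small, $D$ is not constant. Finally, we choose $U$ so large that $\beta/\alpha$ is as small as
Lemma \ref{lem.wave} requires.\qed

\section{Proof of Theorem \ref{thm.lock}: locking}\label{sec.lock}

In this section, constants may depend on $k_i$ and $\rho^0$, but not on $\eps$.

\subsection{Reference flow and initial data}

Let $M=\int_\T p^0dx$. We label points by the initial mass coordinate
$z=\int_0^xp^0dx'\in\R/M\Z$ and write $\vartheta_i(z)=\rho_i^0/p^0$ and
$\bar\sigma=\sigma_1\vartheta_1+\sigma_2\vartheta_2$. If both fluids followed the same flow
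$X(t,z)$, the sum of the momentum equations with $\kappa=0$ would read
\begin{equation}\label{5.X}
  \bar\sigma\pa_tX-\frac{\pa_z^2X}{(\pa_zX)^3}
  =\eps\bigg(\pa_z\frac{\pa_t\pa_zX}{(\pa_zX)^2}-\pa_t^2X\bigg).
\end{equation}
For $\eps=0$, this is a scalar quasilinear parabolic equation for the periodic function
$X-z/M$. On some interval $[0,T_1]$ it has a smooth solution $X^0$ with $\pa_zX^0>0$, starting
from the initial positions. In Eulerian variables, $X^0$ gives the smooth solution of
\eqref{1.lock}. Let $X^1$ solve the linearization of this parabolic equation at $X^0$, with
zero initial datum and with the bracket in \eqref{5.X}, evaluated at $X^0$, as source. Then
$X=X^0+\eps X^1$ solves \eqref{5.X} up to an error $O(\eps^2)$ in $C^1$.

Let $A(t,\cdot)$ be the inverse of $X(t,\cdot)$, and define the reference density $r=\pa_xA$ and
velocity $v=(\pa_tX)\circ A$. They are bounded with all derivatives, $r\ge1/C$, and
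$\pa_tr+\pa_x(rv)=0$. With $\dot v=\pa_tv+v\pa_xv$, set
$$
  f_0=\pa_xv,\qquad
  f_i=\frac1r\Big(\eps\frac{\pa_xr}r\pa_xv-\sigma_iv-\pa_xr-\eps\dot v\Big),\quad i=1,2.
$$
We view these as functions of $(t,z)$ through $x=X(t,z)$. The approximate equation
\eqref{5.X} then states that
\begin{equation}\label{5.res}
  \vartheta_1f_1+\vartheta_2f_2+\eps\pa_zf_0=O(\eps^2)\quad\mbox{in }C^1.
\end{equation}

Fix $c_0>0$ with $2c_0\le\vartheta_i\le1-2c_0$, and introduce three scales
$\delta\ll b\ll\lambda\ll\eps$:
$$
  \lambda=M/\lceil M\eps^{-7/3}\rceil,\qquad b=\eps^{5/2},\qquad\delta=\eps^5.
$$
Take the $\lambda$-periodic step function that equals $c_0$ on $(0,2b)$, $-c_0$ on $(2b,4b)$, and
$0$ on $(4b,\lambda)$. Let $z_k$ be its $3M/\lambda$ jump points and let $\chi$ be its
mollification at scale $\delta$. Then $\chi'$ is supported in the intervals
$I_k=[z_k-\delta,z_k+\delta]$, we have $|\chi'|\le C/\delta$ and
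$\|\chi\|_{L^1}\le Cb/\lambda\to0$, and $\chi$ has a periodic primitive of size $O(b)$. Set
$$
  \theta_1=\vartheta_1+\chi,\qquad\theta_2=\vartheta_2-\chi,\qquad
  \rho_i(0)=p^0\,\theta_i(A(0,\cdot)),\qquad u_i(0)=v(0).
$$
Then $c_0\le\theta_i\le1-c_0$, and the initial Korteweg energy is at most
$C\kappa/(\lambda\delta)\le C\eps^{11/3}$. So these data have the properties stated in the
theorem. Let $(\rho,u)$ be the solution given by Lemma \ref{lem.ex}.

\subsection{Relative energy}

With $w_i=u_i-v$, define
\begin{align*}
  \mathcal R&=\int_\T\bigg(\frac12(p-r)^2+\sum_{i=1}^2\Big(\frac\eps2\rho_iw_i^2
  +\frac\kappa4\rho_i\ell_i^2\Big)\bigg)dx,\\
  \mathcal D&=\sum_{i=1}^2\int_\T\rho_i\big(\sigma_iw_i^2+\eps(\pa_xw_i)^2\big)dx,\qquad
  R(t)^2=\max_{[0,t]}\mathcal R+\int_0^t\mathcal D\,ds.
\end{align*}
We have $\mathcal R(0)\le C\eps^{11/3}$. Multiply \eqref{1.mom} by $w_i$ and the identity
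$$
  \pa_t(p-r)+\pa_x\big((p-r)v\big)+\pa_x(\rho_1w_1+\rho_2w_2)=0
$$
by $p-r$. The pressure terms cancel, and with \eqref{2.ell} we obtain
\begin{align}
  \frac{d\mathcal R}{dt}+\mathcal D
  &=\mathcal F-\int_\T\Big(\frac12(p-r)^2+\eps\sum_i\rho_iw_i^2\Big)\pa_xv\,dx\label{5.rel}\\
  &\phantom{xx}-\frac\kappa2\sum_i\int_\T\rho_i\ell_i(\ell_i\pa_xv+\pa_x^2v)dx
  \le\mathcal F+C(\mathcal R+\kappa),\nonumber
\end{align}
where
$$
  \mathcal F=-\sum_{i=1}^2\int_\T\rho_i\big(\eps\pa_xv\,\pa_xw_i
  +(\sigma_iv+\pa_xr+\eps\dot v)w_i\big)dx.
$$
The forces $\sigma_iv+\pa_xr$ are of order one and pull the fluids in opposite directions. We
must show that they do almost no work.

Let $X_i(t,z)$ be the flow of $u_i$, with $X_i(0,\cdot)=X(0,\cdot)$, and set
$$
  Z_i=A(t,X_i),\qquad\zeta_i=Z_i-z,\qquad\xi_i=\log\pa_zZ_i,\qquad d=Z_1-Z_2.
$$
Here $\zeta_i$ and $\xi_i$ are the displacement and the logarithmic strain relative to the
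reference flow, and $d$ is the slip between the fluids. They are periodic and vanish at $t=0$.
At $x=X_i(t,z)$,
\begin{equation}\label{5.lag}
  \rho_idx=\theta_idz,\quad\frac{\rho_i}r=\theta_ie^{-\xi_i},\quad
  \pa_t\zeta_i=rw_i,\quad\pa_t\xi_i=\pa_xw_i+\frac{\pa_xr}rw_i.
\end{equation}
As $\theta_i\ge c_0$, it follows that
$\|\pa_t\zeta_i\|_{L^2}^2+\eps\|\pa_t\xi_i\|_{L^2}^2\le C\mathcal D$. Hence
\begin{equation}\label{5.S}
  \|\zeta_i\|_{L^2}^2\le CtR^2,\qquad\eps S\le C(t+\eps)R^2,\quad\mbox{where }
  S=\|p-r\|_{L^2}^2+\sum_{i=1}^2\|\xi_i\|_{L^2}^2.
\end{equation}

\subsection{The cost of slipping}

The next lemma is the static friction estimate. It bounds the slip at the jumps by the
\emph{quadratic} quantity $S$.

\begin{lemma}\label{lem.pin}
There is $c_2>0$ such that the following holds for small $\eps$. If, at some time,
\begin{equation}\label{5.boot}
  S\le c_2b,\qquad\max_k|d(z_k)|\le b/4,
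\end{equation}
then at this time
$$
  \|e^{\xi_i}-1-\xi_i\|_{L^1}\le CS,\quad\|\pa_z\zeta_i\|_{L^1}\le C\sqrt S,\quad
  \sum_k\max_{I_k}|d|\le C\Big(S+\frac\delta\lambda\Big).
$$
\end{lemma}

\begin{proof}
We describe points of $\T$ by the coordinate $y=A(t,x)$ and write $z^i=Z_i^{-1}(y)$. By
\eqref{5.lag},
\begin{equation}\label{5.p}
  \frac pr=\theta_1(z^1)e^{-\xi_1(z^1)}+\theta_2(z^2)e^{-\xi_2(z^2)}.
\end{equation}
Let $c_1=c_0/10$ and define the bad sets
$$
  N_0=\{y:|p/r-1|\ge c_1\},\quad N_i=\{z:|\xi_i|\ge c_1\},\quad
  N=N_0\cup Z_1(N_1)\cup Z_2(N_2).
$$

{\em Step 1: $|N|\le CS$.} Chebyshev's inequality gives $|N_0|+|N_1|+|N_2|\le CS$. The part of
$N_1$ where $e^{\xi_1}\le4/c_0$ has an image of measure at most $C|N_1|$. If
$e^{\xi_1(z^1)}>4/c_0$ and $y\notin N_0$, then \eqref{5.p} and $\theta_2\le1-c_0$ imply that
$$
  e^{-\xi_2(z^2)}\ge\frac{1-c_0/2}{1-c_0}\ge e^{c_1}.
$$
So $y$ belongs to $Z_2(\{\xi_2\le-c_1\})$, a set of measure at most $|N_2|$. The same argument
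applies with the indices exchanged. This proves the claim. In particular,
$\int_{N_i}e^{\xi_i}dz\le CS$, which gives the first estimate of the lemma. The second follows
from $\pa_z\zeta_i=e^{\xi_i}-1$ and $S\le1$.

{\em Step 2: Slip creates bad points.} The intervals $B_k=(z_k-b,z_k+b)$ are disjoint. If $c_2$
is small, each half of $B_k$ is mapped by $Z_i$ onto an interval of length at least
$e^{-c_1}(b-|N_i|)\ge b/2$. Let $y$ lie strictly between $Z_1(z_k)$ and $Z_2(z_k)$. By
\eqref{5.boot}, the labels $z^1$ and $z^2$ lie in $B_k$, on opposite sides of $z_k$. If neither
belongs to $I_k$, then
$$
  |\theta_1(z^1)+\theta_2(z^2)-1|=|\theta_1(z^1)-\theta_1(z^2)|\ge c_0-Cb\ge c_0/2.
$$
For $y\notin N$, however, \eqref{5.p} bounds the left-hand side by
$c_1+2(e^{c_1}-1)<c_0/2$.

Hence the interval between $Z_1(z_k)$ and $Z_2(z_k)$ is covered by
$N\cup Z_1(I_k)\cup Z_2(I_k)$. It is also contained in $Z_1(B_k)$, so these intervals are
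disjoint for different $k$. Since $\max_{I_k}|d|\le|d(z_k)|+|Z_1(I_k)|+|Z_2(I_k)|$, we conclude that
$$
  \sum_k\max_{I_k}|d|\le|N|+2\sum_{i,k}|Z_i(I_k)|\le5|N|+4e^{c_1}\sum_k|I_k|
  \le C\Big(S+\frac\delta\lambda\Big).\qedhere
$$
\end{proof}

\subsection{End of the proof}

Suppose that \eqref{5.boot} holds on $[0,t]$. By \eqref{5.lag},
$$
  \mathcal F=\sum_{i=1}^2\int\theta_i\big(f_i(t,Z_i)\pa_t\zeta_i
  -\eps f_0(t,Z_i)\pa_t\xi_i\big)dz.
$$
Replacing $Z_i$ by $z$ in the arguments changes $\int_0^t\mathcal F\,ds$ by at most $CtR^2$, in view
of \eqref{5.S}. Integration by parts in time then gives
\begin{equation}\label{5.F}
  \int_0^t\mathcal F\,ds\le CtR^2+\mathcal L[f](t)-\int_0^t\mathcal L[\pa_tf]\,ds,\qquad
  \mathcal L[f]=\sum_{i=1}^2\int\theta_i(f_i\zeta_i-\eps f_0\xi_i)dz.
\end{equation}
By Lemma \ref{lem.pin}, we may replace $\xi_i$ by $\pa_z\zeta_i$ in $\mathcal L[f]$ at the cost of
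$O(\eps S)$. With $F_i=\theta_if_i+\eps\pa_z(\theta_if_0)$, we get
$$
  \mathcal L[f]=\int F_1d\,dz+\int(F_1+F_2)\zeta_2dz+O(\eps S).
$$
For the first integral, we use $|F_1|\le C(1+\eps|\chi'|)$ and
$\|d\|_{L^1}\le\lambda\sum_k|d(z_k)|+\lambda\|\pa_zd\|_{L^1}$. As $\lambda\le\eps$, Lemma
\ref{lem.pin} yields
$$
  \bigg|\int F_1d\,dz\bigg|\le C\eps\Big(S+\frac\delta\lambda\Big)+C\lambda\sqrt S.
$$
For the second, \eqref{5.res} gives $F_1+F_2=\chi(f_1-f_2)+O(\eps^2)$. Integrating by parts with
the primitive of $\chi$, we find that
$$
  \bigg|\int(F_1+F_2)\zeta_2dz\bigg|\le C\eps^2\|\zeta_2\|_{L^1}+Cb\|\zeta_2\|_{W^{1,1}}
  \le C\eps^2R+Cb\sqrt S.
$$
Now $\lambda\sqrt S\le\eps S+\lambda^2/\eps$, and both $\lambda^2/\eps$ and $\eps\delta/\lambda$ are
$O(\eps^{11/3})$. Together with \eqref{5.S}, this shows that
$$
  |\mathcal L[f]|\le C(t+\eps)R^2+C\eps^2R+C\eps^{11/3}.
$$
The same bound holds for $\mathcal L[\pa_tf]$, since \eqref{5.res} can be differentiated in time.
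Inserting \eqref{5.F} into \eqref{5.rel}, we arrive at
$$
  R(t)^2\le C(t+\eps)R(t)^2+C\eps^2R(t)+C\eps^{11/3}.
$$

Choose $T\le T_1$ with $CT\le1/4$. For $t\le T$ and small $\eps$, it follows that
$R^2\le C\eps^{11/3}$. Then \eqref{5.S} and Lemma \ref{lem.pin} give
$$
  S+\max_k|d(z_k)|\le C\eps^{8/3}=o(b).
$$
This improves \eqref{5.boot}. Since $S$ and $d$ vanish at $t=0$ and are continuous in time,
these bounds hold on the whole interval $[0,T]$.

By \eqref{5.lag}, uniformly on $[0,T]$,
$$
  \int_\T|\rho_i-r\vartheta_i(A)|dx=\int|\theta_i-\vartheta_i(Z_i)e^{\xi_i}|dz
  \le\|\chi\|_{L^1}+C\|\zeta_i\|_{W^{1,1}}\to0.
$$
As $0\le\rho_i\le p$ and $\|p-r\|_{L^2}\to0$, the convergence also holds in
$C^0([0,T];L^2(\T))$. The functions $r\vartheta_i(A)$ converge uniformly to the solution of
\eqref{1.lock}.

Suppose, finally, that this solution also solves \eqref{1.BT}. Then
$(k_1-k(\rho))\rho_1\pa_xp$ is independent of $x$. It vanishes at a maximum point of $p$, and
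$(k_1-k(\rho))\rho_1>0$. Hence $\pa_xp=0$, and $p^0$ is constant.\qed

\end{document}
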